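\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\st}{\;\vert\;}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
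\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Choquard equation with arbitrary repulsion]{Groundstates of the Choquard equation with an arbitrary locally integrable repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Choquard equation
\[
 -\Delta u+u=(V*\abs{u}^p)\abs{u}^{p-2}u \qquad\text{in }\R^N
\]
for \(1<p<2N/(N-2)^+\) and an even, locally integrable potential \(V\) whose positive part is controlled by the Young and Sobolev inequalities. We prove that a groundstate exists if and only if the interaction energy of some test function is positive. No condition of growth, continuity or behavior at infinity is imposed on the negative part of \(V\). The main step is to show that the Euler--Lagrange equation of an extremal function has no defect measure on the zero set of that function.
\end{abstract}

\maketitle

\section{Introduction}

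This paper concerns the nonlinear Choquard equation
\begin{equation}\label{C}\tag{$\mathcal C$}
 -\Delta u+u=\bigl(V*\abs{u}^p\bigr)\abs{u}^{p-2}u\qquad\text{in }\R^N,
\end{equation}
where \(N\in\N=\{1,2,\dotsc\}\), \(p>1\), and the self-interaction potential \(V:\R^N\to\R\) is even. We write \(V=V^+-V^-\), with the \emph{attractive part} \(V^+=\max(V,0)\) and the \emph{repulsive part} \(V^-=\max(-V,0)\). Formally, \eqref{C} is the Euler--Lagrange equation of \(\mathcal I(u)=\frac12\norm{u}^2-\frac1{2p}\J(u)\), where
\[
 \norm{u}^2=\int_{\R^N}\bigl(\abs{\nabla u}^2+\abs{u}^2\bigr)
 \qquad\text{and}\qquad
 \J(u)=\int_{\R^N}\bigl(V*\abs{u}^p\bigr)\abs{u}^p .
\]
A \emph{groundstate} is a nontrivial solution that minimizes \(\mathcal I\) among the nontrivial solutions.

For the three-dimensional Newton kernel and \(p=2\), the existence of solutions goes back to Lieb \cite{Lieb} and Lions \cite{Lions80}. For the \emph{Riesz potential} \(V(x)=\abs{x}^{\alpha-N}\) with \(0<\alpha<N\), Moroz and Van Schaftingen \cite{MV13} obtained groundstates in the optimal range \(\frac{N-2}{N+\alpha}<\frac1p<\frac{N}{N+\alpha}\). Other nonnegative kernels are treated in \cite{Ackermann}; see also the survey \cite{MV17}.

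The Newton kernels in dimensions one and two are \emph{unbounded from below}, and \(\J\) then takes the value \(-\infty\) on \(H^1(\R^N)\). These kernels have been handled in weighted spaces \cite{CS,Stubbe,CW,DW}. Battaglia and Van Schaftingen \cite[Theorem 1.1]{BVS} reached a general class of potentials by truncating \(V\) and passing to the limit. They proved that a groundstate exists if \(p\ge2\) and
\begin{align}
\tag{$V_1$}\label{V1}& V^+\in L^q(\R^N)\text{ for some }q\in[1,\infty)\text{ with }\tfrac1p\bigl(1-\tfrac1{2q}\bigr)\ge\tfrac12-\tfrac1N,\\
\tag{$V_2$}\label{V2}& \sup\nolimits_{\abs{x-y}\le1}\abs{V^-(x)-V^-(y)}<\infty,\\
\tag{$V_3$}\label{V3}& \J(\varphi)>0\text{ for some }\varphi\in C^1_c(\R^N),\\
\tag{$V_4$}\label{V4}& V(x)\to-\infty\text{ as }\abs{x}\to\infty .
\end{align}
By \eqref{V2}, the repulsive part grows at most linearly. The later results that we know of allow other nonlinearities but concern particular kernels: the logarithmic kernel with \(p\geq 2\) and a local term \cite{CDZ} or with exponential nonlinearities \cite{CT,CDL}, and competing Riesz potentials \cite{AMP}.

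Our aim is to remove \eqref{V2} and \eqref{V4} altogether, and to cover every subcritical exponent \(p>1\). The groundstates will be the rescaled extremal functions of
\begin{equation}\label{a}
 a:=\sup\,\bigl\{\J(w)\st w\in H^1(\R^N)\text{ and }\norm{w}=1\bigr\}.
\end{equation}

\begin{theorem}\label{thmMain}
Let \(N\in\N\) and \(p\in(1,\infty)\) satisfy \(\frac1p>\frac12-\frac1N\). Let \(V\in L^1_{\mathrm{loc}}(\R^N)\) be even, and assume that
\begin{equation}\label{H}\tag{$H$}
\begin{gathered}
 V^+=U_1+U_2,\quad\text{where } U_i\in L^{q_i}(\R^N),\quad q_i\in[1,\infty],\\
 \tfrac12-\tfrac1N\le\tfrac1p\bigl(1-\tfrac1{2q_i}\bigr)\le\tfrac12,
 \quad\text{and } U_i\to0\text{ at infinity if }q_i=\infty .
\end{gathered}
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] \(\J(\varphi)>0\) for some \(\varphi\in C^1_c(\R^N)\);
\item[(ii)] the equation \eqref{C} has a weak solution in \(H^1(\R^N)\setminus\{0\}\);
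\item[(iii)] the equation \eqref{C} has a nonnegative groundstate weak solution.
\end{enumerate}
When they hold, the groundstates are exactly the functions \(u=a^{-1/(2p-2)}w\), where \(w\) achieves \eqref{a}. They belong to \(L^1(\R^N)\cap L^\infty(\R^N)\) and satisfy \(\int_{\R^N}(\abs{V}*\abs{u}^p)\abs{u}^p<\infty\).
\end{theorem}

As in \cite{BVS}, the equation is tested against all compactly supported Sobolev functions. We denote by \(\scal{\cdot}{\cdot}\) the scalar product of \(H^1(\R^N)\), and \(\abs{u}^{p-2}u=0\) where \(u=0\).

\begin{definition}\label{defWeak}
A function \(u\in H^1(\R^N)\) is a \emph{weak solution} of \eqref{C} if for every compactly supported \(\varphi\in H^1(\R^N)\)
\begin{equation}\label{weak}
 \scal{u}{\varphi}=\int_{\R^N}\int_{\R^N}V(x-y)\abs{u(y)}^p\abs{u(x)}^{p-2}u(x)\varphi(x)\dif y\dif x,
\end{equation}
the double integral being absolutely convergent.
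\end{definition}

Theorem~\ref{thmMain} contains the theorem of \cite{BVS}: when \(p\ge2\), \eqref{V1} implies \eqref{H} and \(\frac1p>\frac12-\frac1N\), while \eqref{V2} makes \(V^-\) locally bounded. It applies to the Newton kernels \(1-\abs{x}/2\) on \(\R\) and \(-\frac{1}{2\pi}\log\abs{x}\) on \(\R^2\) for every \(p>1\). It also applies to \(1-\abs{x}^2\), to \(2-e^{\abs{x}^2}\), to \(e^{-\abs{x}^2}-x_1^4\), and to repulsive parts that are singular or that oscillate and grow arbitrarily fast. For Riesz potentials, \eqref{H} gives exactly the optimal range of \cite{MV13}. Local integrability cannot be dropped, and outside the stated range of \(p\) the supremum \eqref{a} is not achieved even when \(V\) is the indicator function of a ball (Remarks~\ref{remLoc} and~\ref{remRange}).

In this generality we do not assert that \(V*\abs{u}^p\) is finite on the set \(\{u=0\}\), which does not contribute to \eqref{weak}, and we do not know whether this set can have positive measure when \(p\ge2\). The next result settles these points in two cases. They include all the potentials that satisfy \eqref{V2} and \eqref{V4}, and they show that the behavior of groundstates changes below \(p=2\).

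\begin{theorem}\label{thmQual}
Under the assumptions of Theorem~\ref{thmMain}, let \(u\) be a groundstate.
\begin{enumerate}
\item[(a)] If \(p\ge2\) and \(\int_{\R^N}V^-(x)e^{-\gamma\abs{x}}\dif x<\infty\) for some \(\gamma<p\), then \(u\) vanishes nowhere.
\item[(b)] If \(p<2\) and \(\limsup_{\abs{x}\to\infty}V(x)<0\), then \(u\) has compact support.
\end{enumerate}
In both cases \(V*\abs{u}^p\) is locally bounded and \(u\in C^1(\R^N)\).
\end{theorem}

The existence of an extremal function \(u\ge0\) follows from a one-sided version of the Brezis--Lieb lemma. The difficulty is to prove that \(u\) \emph{solves the equation}, since \(\J(u+\tau\varphi)\) could be \(-\infty\) for all \(\tau\neq0\), even with \(\varphi\in C_c^\infty(\R^N)\). The immediately admissible variations give \eqref{C} only up to a \emph{defect measure} \(\mu\geq 0\) carried by \(\{u=0\}\). Such defects do occur for Schr\"odinger operators with singular potentials \cite[Section 8]{OP}.

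To show that \(\mu=0\), we raise \(u\) by an amount of order \(\eps\) near its zeros, and we lower it by \(K\eps\) outside a large ball. The first operation gains a fixed multiple of \(\eps\), and the second costs an arbitrarily small multiple of \(\eps\). Raising one component while lowering its competitors is an idea from the theory of spatial segregation of Conti, Terracini and Verzini \cite[Section 5]{CTV}. Here the competitors are the distant translates of \(u\) itself; they overlap with \(u\) and their weights are uncontrolled. We gather them into a family of almost subharmonic envelopes, and we average over the levels \(\eps\) to find one at which there is room to raise \(u\).

The paper is organized as follows. Extremal functions are constructed in Section~\ref{secExt} and their defect measure in Section~\ref{secDefect}. Section~\ref{secVar} provides the variation near the zero set, and the theorems are proved in Section~\ref{secGround}.

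\section{Extremal functions for the interaction energy}\label{secExt}

From now on \(p\) and \(V\) are as in Theorem~\ref{thmMain}; the local integrability of \(V^-\) will not be used before Section~\ref{secGround}. Integrals and function spaces are over \(\R^N\) unless indicated otherwise, and \(\norm{\cdot}_s\) is the norm of \(L^s\). For \(U\ge0\) we set
\[
 \D_U(v)=\iint U(x-y)\abs{v(x)}^p\abs{v(y)}^p\dif x\dif y,
\]
so that \(\J=\D_{V^+}-\D_{V^-}\). Replacing \(U_i\) by \(V^+\abs{U_i}/(\abs{U_1}+\abs{U_2})\), we may assume that \(U_i\ge0\).

Young's convolution inequality states that, for \(q\in[1,\infty]\),
\begin{equation}\label{young}
 \Bigl\lvert\int (U*F)\,G\Bigr\rvert\le\norm{U}_q\norm{F}_{\ell/p}\norm{G}_{\ell/p},
 \qquad\text{where }\frac1\ell=\frac1p\Bigl(1-\frac1{2q}\Bigr).
\end{equation}
Let \(\ell_i\in[p,2p]\) correspond to \(q_i\). By \eqref{H}, \(H^1\) embeds into \(L^{\ell_i}\), and hence
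\begin{equation}\label{upper}
 \int\bigl(V^+*\abs{v}^p\bigr)\abs{v}^{p-1}\abs{\varphi}\le C\norm{v}^{2p-1}\norm{\varphi}
 \qquad\text{for } v,\varphi\in H^1 .
\end{equation}
In particular \(a<\infty\), and \(\J(v)\le a\norm{v}^{2p}\) for \(v\in H^1\setminus\{0\}\).

The function \(\min(U_i,n)\one_{B_n}\) converges to \(U_i\) in \(L^{q_i}\), also when \(q_i=\infty\). Thus, given \(\delta>0\), the even, bounded, compactly supported kernel \(U=\min(V^+,2n)\one_{B_n}\) satisfies, for \(n\) large,
\begin{equation}\label{approx}
 \D_{V^+-U}(v)\le\delta\norm{v}^{2p}\qquad\text{for all }v\in H^1 .
\end{equation}
In this section we fix \(s\) such that \(\max(2,p)<s<2p\) and \(\frac1s>\frac12-\frac1N\). For such a kernel \(U\), the bilinear form in \eqref{young} is continuous on \(L^{s/p}\).

The following variant of the Brezis--Lieb lemma \cite{BL} differs from \cite[Lemma 2.4]{MV13} and \cite[Lemma 2.3]{BVS} in that it keeps only the positive part of the remainder. This is why it needs no information on \(V^-\).

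\begin{lemma}\label{lemBL}
Let \((w_n)_{n\in\N}\) be a bounded sequence of nonnegative functions in \(H^1\) that converges almost everywhere to \(w\), with \(\J(w_n)>-\infty\). Then
\[
 \limsup_{n\to\infty}\,\bigl(\J(w_n)-\J((w_n-w)^+)\bigr)\le\J(w).
\]
\end{lemma}

\begin{proof}
Let \(z_n=(w_n-w)^+\). Since \(0\le z_n\le w_n\) and \(z_n\to0\) almost everywhere, Fatou's lemma on \(\R^N\times\R^N\) gives
\[
 \liminf_{n\to\infty}\,\bigl(\D_{V^-}(w_n)-\D_{V^-}(z_n)\bigr)\ge\D_{V^-}(w).
\]
The function \(d_n=w_n^p-z_n^p\) satisfies \(0\le d_n\le p\,w_n^{p-1}w\), so that \(\int_Ad_n^{s/p}\le C(\int_Aw^s)^{1/p}\) for every measurable set \(A\). By Vitali's convergence theorem, \(d_n\to w^p\) in \(L^{s/p}\). Moreover \(z_n^p\rightharpoonup0\) in \(L^{s/p}\). For \(U\) as in \eqref{approx} we deduce
\[
 \D_U(w_n)-\D_U(z_n)=\int(U*d_n)(d_n+2z_n^p)\to\D_U(w).
\]
As \(\delta\) is arbitrary, the same convergence holds with \(V^+\) in place of \(U\).
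\end{proof}

\begin{proposition}\label{propExt}
If \(a>0\), then the supremum \eqref{a} is achieved by a nonnegative function.
\end{proposition}

\begin{proof}
We follow the scheme of \cite[Proposition 2.2]{MV13}. Take \(w_n\ge0\) with \(\norm{w_n}=1\) and \(0<\J(w_n)\to a\). Since \(\D_{V^+}\ge\J\), \eqref{approx} shows that \(w_n\) does not tend to \(0\) in \(L^s\). Lions's lemma \cite[Lemma I.1]{Lions84} says that a bounded sequence in \(H^1\) with \(\sup_x\int_{B_1(x)}w_n^2\to0\) tends to \(0\) in \(L^s\). Hence, after translating and passing to a subsequence, \(w_n\to w\neq0\) weakly in \(H^1\) and almost everywhere. We have \(\norm{(w_n-w)^+}^2\le\norm{w_n-w}^2\to1-\norm{w}^2\), and Lemma~\ref{lemBL} gives
\[
 a\le\J(w)+a\bigl(1-\norm{w}^2\bigr)^p\le a\bigl(\norm{w}^{2p}+(1-\norm{w}^2)^p\bigr).
\]
Since \(p>1\) and \(w\ne0\), it follows that \(\norm{w}=1\) and \(\J(w)=a\).
\end{proof}

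\section{The defect measure of an extremal function}\label{secDefect}

In this section and the next we assume that \(a>0\), and we fix \(u=a^{-1/(2p-2)}w\), where \(w\ge0\) achieves \eqref{a}. Thus
\begin{equation}\label{normal}
 \J(u)=a\norm{u}^{2p},\qquad a\norm{u}^{2p-2}=1,\qquad \D_{\abs{V}}(u)<\infty .
\end{equation}
We set
\[
 f=(V^+*u^p)\,u^{p-1}\qquad\text{and}\qquad g=(V^-*u^p)\,u^{p-1},
\]
both functions being \(0\) on \(\{u=0\}\). A linear counterpart of the next lemma is \cite[Proposition 8.1]{OP}.

\begin{lemma}\label{lemDefect}
One has \(\int(f+g)\abs{\varphi}\le C\norm{\varphi}\) for all \(\varphi\in H^1\). The continuous linear functional
\[
 \Lambda(\varphi)=\int(f-g)\varphi-\scal{u}{\varphi}
\]
is nonnegative when \(\varphi\ge0\), and it vanishes when \(\abs{\varphi}\) is bounded by a multiple of \(u\).
\end{lemma}

\begin{proof}
Suppose that \(\abs{\varphi}\le Cu\). Since \(\D_{\abs{V}}(u)<\infty\), the function \(\tau\mapsto\J(u+\tau\varphi)-a\norm{u+\tau\varphi}^{2p}\) can be differentiated under the integral sign. It is maximal at \(0\), which by \eqref{normal} gives \(\Lambda(\varphi)=0\).

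Now let \(\varphi\ge0\) be arbitrary in \(H^1\), and let \(\varphi_n=\min(\varphi,nu)\). By the first step,
\[
 \int f\varphi_n=\scal{u}{\varphi_n}+\int g\varphi_n
 \ge\int_{\{\varphi<nu\}}\nabla u\cdot\nabla\varphi+\int(u+g)\varphi_n .
\]
The functions \(\nabla u\), \(f\) and \(g\) vanish almost everywhere on \(\{u=0\}\). Letting \(n\to\infty\), we therefore get \(\scal{u}{\varphi}+\int g\varphi\le\int f\varphi\), and we conclude by \eqref{upper}.
\end{proof}

There is thus a nonnegative Radon measure \(\mu\), the \emph{defect measure}, such that \(\Lambda(\varphi)=\int\varphi\dif\mu\) for all compactly supported Lipschitz functions \(\varphi\). In the sense of distributions,
\begin{equation}\label{defect}
 \Delta u=\mu+g+u-f .
\end{equation}
The inequality \(-\Delta u+u\le f\) already gives the bounds that we need.

\begin{lemma}\label{lemBounds}
The functions \(u\) and \(f\) belong to \(L^1\cap L^\infty\). The function \(V^+*u^p\) is bounded and tends to \(0\) at infinity.
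\end{lemma}

\begin{proof}
\emph{Boundedness.} We use De Giorgi's iteration. Let \(s=\frac{2N}{N-2}\) if \(N\ge3\) and \(s=2p\) otherwise, so that \(s>2\) and \(s\ge\ell_i\ge p\). For \(k\ge1\) we have
\begin{equation}\label{trunc}
 \norm{V^+*\min(u,k)^p}_\infty\le\sum_{i}\norm{U_i}_{q_i}\norm{\min(u,k)}_{pq_i'}^p\le Ck^{s-p}.
\end{equation}
Indeed \(pq_i'\ge\ell_i\ge2\). The \(i\)-th term is bounded if \(pq_i'\le s\). Otherwise it is at most \(Ck^{p-s/q_i'}\), and \(p-s/q_i'\le s-p\) is equivalent to \(\ell_i\le s\).

Let \(k_n=(2-2^{-n})k\), \(y_n=\norm{(u-k_n)^+}\) and \(A_n=\{u>k_{n+1}\}\). Then \(u\one_{A_n}\le2^{n+2}(u-k_n)^+\). Testing with \((u-k_{n+1})^+\) and using \(u^p\le\min(u,k_{n+1})^p+u^p\one_{A_n}\), we obtain from \eqref{trunc} and \eqref{upper}
\[
 y_{n+1}^2\le\int_{A_n}(V^+*u^p)u^p\le C\int_{A_n}u^s+\D_{V^+}(u\one_{A_n})
 \le C\bigl((2^ny_n)^s+(2^ny_n)^{2p}\bigr),
\]
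with \(C\) independent of \(k\). Both exponents exceed \(2\), and \(y_0\to0\) as \(k\to\infty\). For \(k\) large, we thus have \(y_n\to0\), that is, \(u\le2k\). By \eqref{trunc}, \(V^+*u^p\) and \(f\) are bounded as well.

\emph{The function \(u\) belongs to \(L^p\).} This is now clear if \(p\ge2\). Let \(p<2\). By \eqref{H}, \(\frac1{2q_i'}\le\frac{p-1}2\le\min(\frac12,1-\frac1p)\). The inequalities of H\"older and Young give, for \(t\in\{p,2\}\) and functions \(b\ge0\) and \(z\),
\begin{equation}\label{linear}
 \bigl\lVert\bigl(V^+*(b^{p-1}z)\bigr)u^{p-1}\bigr\rVert_t
 \le\sum_i\norm{U_i}_{q_i}\norm{b}_{m_i}^{p-1}\norm{u}_{m_i}^{p-1}\norm{z}_t,
\end{equation}
where \(m_i=2(p-1)q_i'\in[2,\infty]\). Let \(G\in L^1\) be the positive fundamental solution of \(-\Delta+1\). Take \(b=u\one_{\{u\le\delta\}}\), with \(\delta\) so small that the order-preserving linear operator
\[
 \mathcal Az=G*\bigl((V^+*(b^{p-1}z))u^{p-1}\bigr)
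\]
has norm at most \(\frac12\) on \(L^p\) and on \(L^2\). The maximum principle gives \(u\le G*f=\mathcal Au+h\). Here \(h\in L^p\cap L^2\), by \eqref{linear} with \(u\) in place of \(b\) and with \(z=u\one_{\{u>\delta\}}\). Since \(\mathcal A^nu\to0\) in \(L^2\), iteration yields \(u\le\sum_{n\ge0}\mathcal A^nh\in L^p\).

\emph{Integrability.} Since \(u^p\in L^1\cap L^\infty\) and \(U_i\) is a limit in \(L^{q_i}\) of bounded compactly supported functions, \(V^+*u^p\) tends to \(0\) at infinity. The bounded function \(F=(f-u/2)^+\) is integrable. Indeed, if \(p\ge2\), it has bounded support. If \(p<2\), then \(F\le C(V^+*u^p)^{1/(2-p)}\), and \(U_i*u^p\in L^{q_i}\cap L^\infty\) with \(q_i\le1/(2-p)\). From \(-\Delta u+u/2\le F\) we get \(u\le(-\Delta+\frac12)^{-1}F\in L^1\), and then \(f\le F+u/2\in L^1\).
\end{proof}

\section{A variation near the zero set}\label{secVar}

For \(\lambda\ge0\), the repulsive potential generated by \(u\) after it has been lowered by \(\lambda\) is
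\[
 \Phi_\lambda=V^-*\bigl((u-\lambda)^+\bigr)^p:\R^N\to[0,\infty].
\]
This section proves the following proposition, which is the core of the paper.

\begin{proposition}\label{propVar}
Assume that \(\mu(B_1)>0\). There are \(c,C,K>0\) such that, for a sequence of values \(\eps>0\) tending to \(0\), there exists \(\varphi\in H^1\) supported in \(B_2\) with
\[
 0\le\varphi\le(\eps-u)^+,\qquad\Lambda(\varphi)\ge c\,\eps,\qquad
 \norm{\varphi}^2+\int\Phi_{K\eps}\,\varphi^p\le C\eps .
\]
\end{proposition}

Let \(M=\max(\norm{u}_\infty,\norm{f}_\infty)\). We denote by \(\mathcal S\) the class of measurable functions \(w:\R^N\to[0,M]\) for which \(\sigma_w:=\Delta w+M\) is a nonnegative measure. Testing against a fixed cutoff function shows that
\begin{equation}\label{mass}
 \sigma_w(B_2)\le C(N)M\qquad\text{for all }w\in\mathcal S .
\end{equation}
If \(w\in\mathcal S\), then \(w+M\abs{\cdot}^2/(2N)\) is subharmonic. Hence \(\lim_{r\to0}\fint_{B_r(x)}w\) exists for every \(x\) and defines a representative of \(w\), which satisfies for all \(x\) and \(r\)
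\begin{equation}\label{mean}
 w(x)\le\fint_{B_r(x)}w+\frac{Mr^2}{2N+4}.
\end{equation}
Conversely, \eqref{mean} implies \(\Delta w\ge-M\): integrate against a nonnegative test function, divide by \(r^2\) and let \(r\to0\). By \eqref{defect} we have \(u\in\mathcal S\), and we use this representative of \(u\). Suprema over balls are essential suprema.

The first lemma introduces the envelopes of the translates of \(u\). They are \(K\)-functionals, in the sense of interpolation theory, of \(u(x-\cdot)\) between \(L^\infty\) and \(L^p(V^-\dif z)\). The point is that the class \(\mathcal S\) does not depend on the parameter \(t\).

\begin{lemma}\label{lemEnv}
For every \(t>0\), the function
\[
 S_t(x)=\inf_{\lambda\ge0}\,\bigl(\lambda+(t\,\Phi_\lambda(x))^{1/p}\bigr)
\]
belongs to \(\mathcal S\). Moreover \(S_t^p\le t\,\Phi_0\), and \(t\,\Phi_\lambda(x)\le\lambda^p\) whenever \(S_t(x)<\lambda\).
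\end{lemma}

\begin{proof}
The choices \(\lambda=M\) and \(\lambda=0\) give \(S_t\le M\) and \(S_t^p\le t\Phi_0\). Since \(\Phi_\lambda\) is nonincreasing in \(\lambda\), the last assertion holds, and the infimum can be restricted to rational \(\lambda\). Thus \(S_t\) is measurable and, given \(\delta>0\), there is a measurable function \(\lambda(\cdot)\ge 0\) with
\[
 \lambda(y)+\bigl(t\,\Phi_{\lambda(y)}(y)\bigr)^{1/p}\le S_t(y)+\delta\qquad\text{for all }y .
\]
Fix \(x\) and \(r\), and let \(\bar\lambda=\fint_{B_r(x)}\lambda(y)\dif y+Mr^2/(2N+4)\). By \eqref{mean} for \(u\),
\[
 \bigl(u(x-z)-\bar\lambda\bigr)^+\le\fint_{B_r(x)}\bigl(u(y-z)-\lambda(y)\bigr)^+\dif y\qquad\text{for all }z .
\]
Minkowski's inequality in \(L^p(V^-\dif z)\) gives \(\Phi_{\bar\lambda}(x)^{1/p}\le\fint_{B_r(x)}\Phi_{\lambda(y)}(y)^{1/p}\dif y\). Using \(\bar\lambda\) in the definition of \(S_t(x)\) and letting \(\delta\to0\), we see that \(S_t\) satisfies \eqref{mean}.
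\end{proof}

We also need two elementary properties of the class \(\mathcal S\).

\begin{lemma}\label{lemHarnack}
If \(w\in\mathcal S\) and \(E\subset B_r(x)\) has positive measure, then
\[
 \sup_{B_r(x)}w\le C(N)\Bigl(\fint_Ew+Mr^2+\frac{r^2}{\abs{E}}\,\sigma_w(B_{2r}(x))\Bigr).
\]
\end{lemma}

\begin{proof}
Let \(P\ge0\) be the Green potential of \(\sigma_w\) in \(B_{2r}(x)\). Then \(\int_{B_{2r}(x)}P\le Cr^2\sigma_w(B_{2r}(x))\). The function \(h=w+M\abs{\cdot-x}^2/(2N)+P\) is harmonic in \(B_{2r}(x)\), and \(h\ge w\ge0\). Harnack's inequality gives \(\sup_{B_r(x)}h\le C\fint_Eh\).
\end{proof}

\begin{lemma}\label{lemOverlap}
There are \(\beta>1\) and \(c>0\), depending only on \(N\), such that the following holds when \(\eps>0\) is small in terms of \(N\) and \(M\). If \(w_1,w_2\in\mathcal S\) both have supremum at least \(\eps\) on a ball \(B_{\eps^\beta}(x)\), then \(\int w_1^pw_2^p\ge c\,(\eps/2)^{2p}\eps^{\beta N}\).
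\end{lemma}

\begin{proof}
Let \(\theta=2^{-N}/18\), \(M_i(\rho)=\sup_{B_\rho(x)}w_i\) and \(n=\lfloor(\beta-1)\log_3(1/\eps)\rfloor\). We fix \(\beta\) so large that \((1-\theta)^nM^2<\eps^2\) for small \(\eps\). Along the radii \(3^j\eps^\beta\le\eps\), \(0\le j\le n\), the product \(M_1M_2\) stays in \([\eps^2,M^2]\). There is therefore \(\rho\in[\eps^\beta,\eps]\) with \((M_1M_2)(\rho)\ge(1-\theta)(M_1M_2)(3\rho)\). Setting \(b_i=M_i(3\rho)\ge\eps\), we have \(M_i(\rho)\ge(1-\theta)b_i\) for \(i=1,2\).

Choose \(y_i\in B_\rho(x)\) at which \eqref{mean} holds and \(w_i(y_i)\ge(1-2\theta)b_i\). We have \(B_\rho(x)\subset B_{2\rho}(y_i)\subset B_{3\rho}(x)\), so that, if \(M\eps\le\theta\),
\[
 \fint_{B_\rho(x)}(b_i-w_i)\le2^N\fint_{B_{2\rho}(y_i)}(b_i-w_i)\le2^N(2\theta b_i+M\eps^2)\le\frac{b_i}6 .
\]
Hence \(w_i<b_i/2\) on at most a third of \(B_\rho(x)\), and \(\min(w_1,w_2)\ge\eps/2\) on at least a third of it.
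\end{proof}

\begin{proof}[Proof of Proposition~\ref{propVar}]
We write
\[
 m(x,r)=\fint_{B_r(x)}u\qquad\text{and}\qquad\Theta(x,r)=\frac{\mu(B_{10r}(x))}{\mu(B_{r/8}(x))}.
\]

\begin{claim}\label{claimTypical}
There are a Borel set \(X\subset B_1\) with \(\mu(X)>0\) and an integer \(j_0\ge4\) such that, for \(x\in X\), the function \(m(x,\cdot)\) is nondecreasing on \((0,2^{1-j_0}]\) and, for \(0<r\le2^{-j_0}\),
\begin{gather}
 r^2\le C\,m(x,r/2),\label{lower}\\
 m(x,2r)+r^{2-N}\mu(B_{10r}(x))\le C\,\Theta(x,r)\,m(x,r/2),\label{doubling}\\
 \int_X\Theta(y,r)\dif\mu(y)\le C.\label{average}
\end{gather}
\end{claim}

\begin{proofclaim}
Let \(0\le\eta\in C_c^\infty\). As \(r\to0\), the Lipschitz functions \(\eta\,m(\cdot,r)\) converge to \(\eta u\) everywhere and in \(H^1\). By Fatou's lemma and Lemma~\ref{lemDefect}, \(\int\eta u\dif\mu\le\Lambda(\eta u)=0\). Thus \(\mu\) is carried by \(\{u=0\}\). The function \(g+u-f\) vanishes on this set, so the measure \(\Delta u-\mu\) is singular with respect to \(\mu\). By the Besicovitch differentiation theorem \cite[Chapter 2]{Mattila}, for \(\mu\)-almost every \(x\), as \(\rho\to0\), the quotient \(\Delta u(B_\rho(x))/\mu(B_\rho(x))\) tends to \(1\) and \(\rho^N/\mu(B_\rho(x))\) has a finite limit. We can therefore choose \(X\), \(j_0\) and \(c>0\) so that, for \(x\in X\) and \(\rho\le2^{1-j_0}\),
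\[
 u(x)=0,\qquad\tfrac12\mu(B_\rho(x))\le\Delta u(B_\rho(x))\le2\mu(B_\rho(x)),\qquad\mu(B_\rho(x))\ge c\rho^N .
\]
The classical formula
\[
 \partial_\rho m(x,\rho)=\frac1{\abs{B_1}\rho^{N+1}}\int_0^\rho\tau\,\Delta u(B_\tau(x))\dif\tau
\]
then gives
\[
 c\rho^{1-N}\mu(B_{\rho/2}(x))\le\partial_\rho m(x,\rho)\le C\rho^{1-N}\mu(B_\rho(x)).
\]
Integrating the lower bound over \((r/4,r/2)\), we get \(m(x,r/2)\ge cr^{2-N}\mu(B_{r/8}(x))\). Integrating the upper bound over \((r/2,2r)\), we get \(m(x,2r)\le m(x,r/2)+Cr^{2-N}\mu(B_{2r}(x))\). These imply \eqref{lower} and \eqref{doubling}.

By Fubini's theorem, the integral in \eqref{average} equals
\[
 \int_{B_2}\biggl(\int_{X\cap B_{10r}(z)}\frac{\dif\mu(y)}{\mu(B_{r/8}(y))}\biggr)\dif\mu(z).
\]
Cover \(B_{10r}(z)\) by \(C(N)\) balls \(B\) of radius \(r/16\). Each of them contributes at most \(1\) to the inner integral, because \(B\subset B_{r/8}(y)\) for \(y\in B\).
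\end{proofclaim}

We now attach a radius to every point and level. Fix an integer \(L\) with \(L\ge2\beta\) and \(L>2p+\beta N\). Let \(n\) be large. For \(x\in X\) and \(k\in\{n+1,\dotsc,2n\}\), let \(j(x,k)\) be the largest integer \(j\in[j_0,Ln]\) such that
\[
 m(x,2^{-j})\ge4\cdot2^{-k}.
\]
By \eqref{lower}, the integer \(j_0\) satisfies this inequality for all \(x\) and \(k\) once \(n\) is large. Note that \(j(x,k)\) is nondecreasing in \(k\). With the pair \((x,k)\) we associate
\[
 \eps=2^{-k},\qquad r=2^{-j(x,k)},\qquad i(x,k)=\lceil(2p-2)k\rceil+2j(x,k),\qquad t=2^{-i(x,k)} .
\]
If \(j(x,k)<Ln\), then \(m(x,r/2)<4\eps\). If \(j(x,k)=Ln\), then \(r^2\le\eps^L\). In view of \eqref{lower}, in both cases
\begin{equation}\label{scales}
 r^2\le C\eps\qquad\text{and}\qquad\tfrac12\eps^{2p-2}r^2\le t\le\eps^{2p-2}r^2 .
\end{equation}
Given \(T,K\ge1\), we call \((x,k)\) \emph{doubling} if \(\Theta(x,r)\le T\). We call it \emph{obstructed} if it is doubling and \(\sup_{B_r(x)}S_t\ge K\eps\). For each \(k\) these conditions define Borel sets of points \(x\). No constant below depends on \(n\), \(k\) or \(x\).

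\begin{claim}\label{claimDoubling}
If \(T\) is large enough, independently of \(n\), then
\[
 \sum_{k=n+1}^{2n}\mu\bigl(\{x\in X\st(x,k)\text{ is not doubling}\}\bigr)\le\frac n4\,\mu(X).
\]
\end{claim}

\begin{proofclaim}
By \eqref{average}, the pairs with \(j(x,k)=Ln\) contribute at most \(Cn/T\). Fix \(x\) and \(j<Ln\), and let \(r=2^{-j}\). By \eqref{doubling}, the integers \(k\) with \(j(x,k)=j\) satisfy
\[
 m(x,r/2)<4\cdot2^{-k}\le C\,\Theta(x,r)\,m(x,r/2).
\]
Their number is at most \(1+\log_2(C\Theta(x,r))\le C'\Theta(x,r)^{1/2}\). By \eqref{average} again, the remaining pairs contribute at most
\[
 C'\sum_{j_0\le j<Ln}\int_{X\cap\{\Theta(\cdot,2^{-j})>T\}}\Theta(x,2^{-j})^{1/2}\dif\mu(x)\le C''Ln\,T^{-1/2}.\qedhere
\]
\end{proofclaim}

We fix such a \(T\), on which constants may now depend. For a doubling pair, \eqref{mean}, \eqref{lower} and \eqref{doubling} give
\[
 \sup_{B_r(x)}u\le2^Nm(x,2r)+Mr^2\le C\,m(x,r).
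\]
Hence \(u\ge m(x,r)/2\ge2\eps\) on a fixed proportion of \(B_r(x)\):
\begin{equation}\label{density}
 \abs{E}\ge cr^N,\qquad\text{where }E=B_r(x)\cap\{u\ge2\eps\}.
\end{equation}

\begin{claim}\label{claimObstructed}
There is \(K\ge1\) such that, for all large \(n\),
\[
 \sum_{k=n+1}^{2n}\mu\bigl(\{x\in X\st(x,k)\text{ is obstructed}\}\bigr)\le\frac n4\,\mu(X).
\]
\end{claim}

\begin{proofclaim}
The constants in this proof do not depend on \(K\). Let \((x,k)\) be obstructed. If \(j(x,k)=Ln\), then \(r\le\eps^\beta\) and \(t\le\eps^L\). Both \(u\) and \(S_t\) have supremum at least \(\eps\) on \(B_r(x)\), so Lemmas~\ref{lemOverlap} and~\ref{lemEnv} give
\[
 c\,\eps^{2p+\beta N}\le\int u^pS_t^p\le t\,\D_{V^-}(u)\le\eps^L\,\D_{V^-}(u).
\]
This is impossible for large \(n\). Thus \(j(x,k)<Ln\), and by \eqref{doubling}
\begin{equation}\label{mucell}
 \mu(B_{10r}(x))\le C\eps r^{N-2}.
\end{equation}
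On the set \(E\) of \eqref{density}, Lemma~\ref{lemEnv} and \eqref{scales} give
\[
 S_t\le\eps+\eps^{1-p}S_t^p\le\eps+r^2\eps^{p-1}\Phi_0\le\eps+r^2g .
\]
For \(i\in\N\), let \(\nu_i\) be the nonnegative measure \(\sigma_{S_{2^{-i}}}+g\dif x\). By \eqref{mass} and Lemma~\ref{lemDefect}, \(\nu_i(B_2)\) is bounded independently of \(i\). Lemma~\ref{lemHarnack}, \eqref{density} and \eqref{scales} yield, with \(i=i(x,k)\),
\[
 K\eps\le\sup_{B_r(x)}S_t\le C_1\bigl(\eps+r^{2-N}\nu_i(B_{2r}(x))\bigr).
\]
If \(K\ge2C_1\), it follows from \eqref{mucell} that
\begin{equation}\label{compare}
 \mu(B_{10r}(x))\le\frac CK\,\nu_i(B_{2r}(x)).
\end{equation}

Let \(A_i\) be the set of points \(x\in X\) that belong to an obstructed pair with \(i(x,k)=i\). By Vitali's covering lemma, we can select disjoint balls among the corresponding \(B_{2r}(x)\subset B_2\) so that their fivefold enlargements cover \(A_i\). Then \eqref{compare} gives \(\mu(A_i)\le C/K\).

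We always have \(i(x,k)\le(4p+2L)n\). Moreover, since \(j(x,\cdot)\) is nondecreasing, for given \(x\) and \(i\) at most \(1+1/(2p-2)\) integers \(k\) satisfy \(i(x,k)=i\). The sum in the claim is thus at most \(C\sum_i\mu(A_i)\le C'n/K\).
\end{proofclaim}

We fix such a \(K\) and construct \(\varphi\). By Claims~\ref{claimDoubling} and~\ref{claimObstructed}, for every large \(n\) there is \(k\in\{n+1,\dotsc,2n\}\) such that
\[
 Y=\{x\in X\st(x,k)\text{ is doubling and not obstructed}\}
\]
satisfies \(\mu(Y)\ge\mu(X)/2\). Let \(\eps=2^{-k}\). Vitali's lemma provides disjoint balls \(B^l=B_{r_l}(x_l)\), with \(x_l\in Y\) and \(r_l=2^{-j(x_l,k)}\), whose fivefold enlargements cover \(Y\). There are finitely many of them, since \(r_l\ge2^{-Ln}\). We set
\[
 \chi(y)=\sum_l\Bigl(1-\frac{\abs{y-x_l}}{r_l}\Bigr)^+\qquad\text{and}\qquad\varphi=\chi\,(\eps-u)^+=\eps\chi-\chi\min(u,\eps).
\]
By Lemma~\ref{lemDefect} and the doubling property,
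\[
 \Lambda(\varphi)=\eps\int\chi\dif\mu\ge\frac\eps2\sum_l\mu(B_{r_l/8}(x_l))\ge\frac{\eps}{2T}\,\mu(Y)\ge\frac{\mu(X)}{4T}\,\eps .
\]
Almost everywhere in \(B^l\), Lemma~\ref{lemEnv} and \eqref{scales} give \(\Phi_{K\eps}\le2K^p\eps^{2-p}r_l^{-2}\), and therefore
\[
 \abs{\nabla\varphi}^2+\varphi^2+\Phi_{K\eps}\varphi^p\le C\bigl(\abs{\nabla u}^2+\eps^2r_l^{-2}\bigr)\one_{\{u<\eps\}} .
\]
By \eqref{density}, \((2\eps-u)^+\) vanishes on a fixed proportion of \(B^l\). Poincar\'e's inequality then gives
\[
 \eps^2\abs{B^l\cap\{u<\eps\}}\le\int_{B^l}\bigl((2\eps-u)^+\bigr)^2\le Cr_l^2\int_{B^l\cap\{u<2\eps\}}\abs{\nabla u}^2 .
\]
Summing over \(l\) and using Lemma~\ref{lemDefect}, we conclude that
\[
 \norm{\varphi}^2+\int\Phi_{K\eps}\varphi^p\le C\int_{\{u<2\eps\}}\abs{\nabla u}^2\le C\scal{u}{\min(u,2\eps)}\le2C\eps\int f .
\]
The last integral is finite by Lemma~\ref{lemBounds}.
\end{proof}

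\section{Existence and properties of groundstates}\label{secGround}

We first combine the variation of Proposition~\ref{propVar} with a lowering of \(u\) near infinity.

\begin{proposition}\label{propNoDefect}
Let \(u\) be as in Section~\ref{secDefect}. Then \(\mu=0\), and so \(\Lambda=0\) on \(H^1\).
\end{proposition}

\begin{proof}
Otherwise, after a translation, \(\mu(B_1)>0\). Let \(K\), \(\eps\) and \(\varphi\) be given by Proposition~\ref{propVar}. Choose a smooth function \(\zeta:\R^N\to[0,1]\) that equals \(0\) on \(B_1\) and \(1\) outside \(B_2\). For \(R\ge2\) and \(\tau\in(0,1)\) we set
\[
 \zeta_R=\zeta(\cdot/R),\qquad\tilde u=(u-K\eps\zeta_R)^+,\qquad v=\tilde u+\tau\varphi .
\]
Since \(u,f\in L^1\), the quantity \(\omega_R=\int(u\abs{\Delta\zeta_R}+f\zeta_R)\) tends to \(0\) as \(R\to\infty\). Below, \(c\) and \(C\) do not depend on \(\eps\), \(R\) or \(\tau\), and \(o(\eps)\) refers to the limit \(\eps\to0\) with \(R\) and \(\tau\) fixed.

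\emph{The norm.} We have \(0\le\tilde u\le u\) and \(\abs{\nabla\tilde u}\le\abs{\nabla u-K\eps\nabla\zeta_R}\). An integration by parts gives \(\norm{\tilde u}^2\le\norm{u}^2+2K\eps\omega_R+o(\eps)\). Moreover \(\tilde u=u\) on \(B_2\), and \(f\varphi\le C\eps^p\) by Lemma~\ref{lemBounds}, so that
\[
 \scal{\tilde u}{\varphi}=\scal{u}{\varphi}\le\int f\varphi-\Lambda(\varphi)\le-c\eps+o(\eps).
\]
Hence
\begin{equation}\label{estNorm}
 \norm{v}^2\le\norm{u}^2+\eps\,(C\omega_R-2c\tau+C\tau^2)+o(\eps).
\end{equation}

\emph{The attractive part.} Since \(v\ge\tilde u\) and \(0\le u^p-\tilde u^p\le pK\eps\zeta_Ru^{p-1}\),
\begin{equation}\label{estPlus}
 \D_{V^+}(v)\ge\D_{V^+}(u)-2\int(V^+*u^p)(u^p-\tilde u^p)\ge\D_{V^+}(u)-2pK\eps\,\omega_R .
\end{equation}

\emph{The repulsive part.} The function \(h=v^p-\tilde u^p\) vanishes outside \(B_2\cap\{u<\eps\}\) and satisfies
\[
 0\le h\le C(u^{p-1}\varphi+\tau^p\varphi^p)\le2C\eps^p .
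\]
We have \(v\le M+1\) everywhere and \(v=(u-K\eps)^+\) outside \(B_{2R}\). Consequently
\[
 V^-*v^p\le\Phi_{K\eps}+(M+1)^p\int_{B_{2R+2}}V^-\qquad\text{on }B_2 ,
\]
and the last integral is finite because \(V\in L^1_{\mathrm{loc}}\). Since \(\Phi_{K\eps}u^{p-1}\le g\in L^1(B_2)\), we obtain
\begin{equation}\label{estMinus}
\begin{split}
 \D_{V^-}(v)&\le\D_{V^-}(\tilde u)+2\int(V^-*v^p)\,h\\
 &\le\D_{V^-}(u)+C\eps\int_{B_2\cap\{0<u<\eps\}}g+C\tau^p\int\Phi_{K\eps}\varphi^p+o(\eps)\\
 &\le\D_{V^-}(u)+C\tau^p\eps+o(\eps).
\end{split}
\end{equation}

We insert \eqref{estNorm}, \eqref{estPlus} and \eqref{estMinus} into \(\J(v)\le a\norm{v}^{2p}\) and use \eqref{normal}. Dividing by \(\eps\) and letting \(\eps\to0\), we find
\[
 2pc\,\tau\le C(\omega_R+\tau^2+\tau^p).
\]
We let \(R\to\infty\). Since \(p>1\), the resulting inequality fails for small \(\tau\).
\end{proof}

To compare the energies of solutions we use the following version of \cite[Lemma 3.2]{BVS}. Its proof does not need \(V^-\) to be locally integrable.

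\begin{lemma}\label{lemTest}
If \(v\in H^1\) satisfies \eqref{weak}, with absolute convergence, for all \(\varphi\in C_c^\infty\), then \(\D_{\abs{V}}(v)<\infty\) and \(\J(v)=\norm{v}^2\).
\end{lemma}

\begin{proof}
By mollification and dominated convergence, \eqref{weak} holds for bounded compactly supported \(\varphi\in H^1\). We take \(\varphi_n=(1-\zeta_n)\max(-n,\min(v,n))\), with \(\zeta_n\) as above. Then \(\varphi_n\to v\) in \(H^1\) and almost everywhere, and \(0\le v\varphi_n\le v^2\). Fatou's lemma and \eqref{upper} give \(\D_{V^-}(v)<\infty\). The identity follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Clearly (iii) implies (ii). If \(v\) is a nontrivial weak solution, then \(\J(v)>0\) by Lemma~\ref{lemTest}. By dominated convergence, \(\J(\varphi_n)>0\) for large \(n\), with \(\varphi_n\) as in the proof of that lemma. The function \(\varphi_n\) is bounded and compactly supported and \(V\in L^1_{\mathrm{loc}}\), so the inequality persists under a fine mollification. Thus (ii) implies (i).

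Assume (i), so that \(a>0\). By Lemma~\ref{lemTest}, every nontrivial weak solution \(v\) satisfies \(\norm{v}^2=\J(v)\le a\norm{v}^{2p}\), and hence
\begin{equation}\label{level}
 \mathcal I(v)=\Bigl(\frac12-\frac1{2p}\Bigr)\norm{v}^2\ge\Bigl(\frac12-\frac1{2p}\Bigr)a^{-\frac1{p-1}} .
\end{equation}
Equality holds if and only if \(v=a^{-1/(2p-2)}w\), where \(w\) achieves \eqref{a}. By Proposition~\ref{propExt} there is a nonnegative function of this form. By Lemma~\ref{lemDefect} and Proposition~\ref{propNoDefect} it satisfies \eqref{weak}, with absolute convergence, for all \(\varphi\in H^1\). This proves (iii), and shows that every groundstate realizes equality in \eqref{level}.

It remains to show that \(v=a^{-1/(2p-2)}w\) is a solution when the extremal function \(w\) has arbitrary sign. The previous results apply to \(u=\abs{v}\), and they give the stated integrability properties. Let \(\varphi\in C_c^\infty\) and \(\psi_\delta=\min(1,u/\delta)\). As in Lemma~\ref{lemDefect}, the variation of \(v\) in the direction \(\varphi\psi_\delta\) is admissible, and
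\begin{equation}\label{signed}
 \scal{v}{\varphi\psi_\delta}=\int(f-g)\operatorname{sgn}(v)\,\varphi\psi_\delta .
\end{equation}
Expanding the identity \(\Lambda(\abs{\varphi}\psi_\delta)=0\), we see that, as \(\delta\to0\),
\[
 \Bigl\lvert\int\varphi\,\nabla v\cdot\nabla\psi_\delta\Bigr\rvert\le\frac1\delta\int_{\{u<\delta\}}\abs{\nabla u}^2\abs{\varphi}\to\Lambda(\abs{\varphi})=0 .
\]
Hence \eqref{signed} gives \eqref{weak} for \(v\) in the limit. By density and Lemma~\ref{lemDefect}, it extends to all \(\varphi\in H^1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQual}]
Once \(V*\abs{u}^p\) is locally bounded, so is \(\Delta u\), and \(u\in C^1\). For the other assertions we may assume that \(u\ge0\), since \(\abs{u}\) is also a groundstate. By Lemma~\ref{lemBounds} and \eqref{mean}, both \(V^+*u^p\) and \(u\) tend to \(0\) at infinity. We use standard comparison functions.

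(a) Choose \(\theta\in(0,1)\) with \(p\theta\ge\gamma\). Outside a large ball, \(-\Delta u+\theta^2u\le0\), and comparison gives \(u(x)\le Ce^{-\theta\abs{x}}\). Thus \((V^-*u^p)(x)\le Ce^{p\theta\abs{x}}\). The function \(u\) now solves a linear Schr\"odinger equation with a locally bounded potential, and it is positive by the strong maximum principle.

(b) There are \(\kappa,R>0\) with \(V\le-\kappa\) outside \(B_R\), so that \(\liminf_{\abs{x}\to\infty}(V^-*u^p)(x)\ge\kappa\int u^p\). Hence \(-\Delta u+cu^{p-1}\le0\) outside a large ball, for some \(c>0\). For \(A>0\) small, the function \(b(y)=A\abs{y-x}^{2/(2-p)}\) satisfies \(-\Delta b+cb^{p-1}\ge0\). If \(\abs{x}\) is large, then \(u\le A\) on \(B_2(x)\), and comparison gives \(u\le b\) in \(B_1(x)\), whence \(u(x)=0\). Finally \(V*u^p\) is locally bounded, because \(u\) is bounded with compact support and \(V\in L^1_{\mathrm{loc}}\).
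\end{proof}

\begin{remark}\label{remLoc}
Theorem~\ref{thmMain} fails for real-valued potentials that are merely measurable. Let \(p=2\), let \((z_n)_{n\in\N}\) be dense in \(\R^N\), and let \(W(x)=\sum_n\abs{x-z_n}^{-N}\one_{B_{2^{-n}}(z_n)}(x)\). This function is finite almost everywhere, by the Borel--Cantelli lemma, and it is integrable on no ball. Set \(V=1\) on \(B_1\) and \(V(x)=-W(x)-W(-x)\) elsewhere. Then \eqref{H} and (i) hold.

If \(u\) is a weak solution, then \(\D_{V^-}(u)<\infty\) by Lemma~\ref{lemTest}. The continuous function \(z\mapsto\int\min(u(x)^2,1)\min(u(x+z)^2,1)\dif x\) must therefore vanish outside \(B_1\). It follows that \(V*u^2=\norm{u}_2^2\) almost everywhere on \(\{u\ne0\}\). Thus \(-\Delta u+u=\norm{u}_2^2\,u\) in \(\R^N\), and \(u=0\) by the Fourier transform.
\end{remark}

\begin{remark}\label{remRange}
The last argument also applies to \(V=1\) and \(p=2\), so the decay required in \eqref{H} when \(q_i=\infty\) cannot be omitted. Regarding the range of \(p\), let \(V=\one_{B_1}\). If \(p=1\), then \(\J(v)\le\abs{B_1}\norm{v}_2^2\), and dilations show that \(a=\abs{B_1}\), which is not achieved. If \(N\ge3\) and \(p=\frac{2N}{N-2}\), then \(\J(v)\le S^{-p}\norm{\nabla v}_2^{2p}\), with \(S\) the Sobolev constant, and concentration shows that \(a=S^{-p}\), which is not achieved either. For larger \(p\), concentration gives \(a=\infty\).
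\end{remark}

\end{document}
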